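\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\p}{\partial}
\renewcommand{\a}{\alpha}
\newcommand{\ji}{\langle}
\newcommand{\jd}{\rangle}
\newcommand{\tres}{|\!|\!|}
\newcommand{\LL}{\mathcal L}
\newcommand{\NN}{\mathcal N}
\newcommand{\JJ}{\mathcal J}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\begin{document}
\title[Generalized derivative Schr\"odinger equation]{On generic global well-posedness for the generalized derivative Schr\"odinger equation with low powers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the initial value problem for
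\begin{equation*}
\p_tu=i\p_x^2u+\mu\,|u|^{\a}\p_xu,\qquad x,t\in\R,\quad \tfrac12<\a\le1,\quad \mu=\pm1.
\end{equation*}
We prove that it is globally well-posed on a dense $G_\delta$ subset of the energy space $H^1(\R)$ which is invariant under the flow. For these data the finite energy weak solution is unique, conserves the energy and depends continuously on the datum. The proof rests on a global theory for $H^2$ data with a slowly decaying tail at infinity. No restriction is placed on their size or on their zeros. The main tools are a localized interaction Morawetz estimate, bilinear estimates on short time intervals and the Kato smoothing effect.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the initial value problem (IVP)
\begin{equation}\label{ivp}
\begin{cases}
\p_tu=i\,\p_x^2u+\mu\,|u|^{\a}\p_xu,\qquad x,t\in\R,\\
u(x,0)=u_0(x),
\end{cases}
\end{equation}
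for a complex valued function $u$, with $\a>0$. When $\mu=\pm1$ the equation is Hamiltonian, and it formally conserves the mass $\|u\|_2^2$ and the energy
\begin{equation*}
E(u)=\int|\p_xu|^2\,dx-\frac{2\mu}{\a+2}\int|u|^{\a}\im(\bar u\,\p_xu)\,dx .
\end{equation*}
For $\a<2$ these two quantities control the $H^1$ norm.

For $\a=2$, \eqref{ivp} is a form of the derivative nonlinear Schr\"odinger equation of plasma physics. It is completely integrable, and it is globally well-posed in $H^{1/2}(\R)$ by Bahouri and Perelman \cite{BP} and in $L^2(\R)$ by Harrop-Griffiths, Killip, Ntekoume and Vi\c san \cite{HKNV}. For $\a>2$ see \cite{Hao}, \cite{Sa} and \cite{HO}. The stability theory of solitary waves of Liu, Simpson and Sulem \cite{LSS} assumes an $H^1$ flow, and this has been one of the reasons to study $\a<2$.

For $0<\a<2$, Hayashi and Ozawa \cite{HO} constructed global weak solutions for all data in $H^1$. They left open whether these are unique and whether they conserve the energy. They also proved local well-posedness in $H^2$ for $\a\ge1$. Pineau and Taylor \cite{PT} obtained global well-posedness in $H^1$ for $\sqrt3<\a<2$, and asked for the smallest power for which the problem is well-posed in $H^1$.

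When $\a<1$ the coefficient $|u|^\a$ is not a Lipschitz function of $u$, and the linearized equation contains the singular potential $|u|^{\a-1}\p_xu$. Linares, Ponce and Santos \cite{LPS1}, \cite{LPS2} treated this range, for complex $\mu$, by adapting an idea of Cazenave and Naumkin \cite{CN}. They proved local well-posedness for smooth data in weighted spaces with
\begin{equation}\label{lower}
\inf_{x\in\R}\ji x\jd^m|u_0(x)|>0,\qquad m>1/\a .
\end{equation}
Their solutions are followed for a time which depends on the infimum in \eqref{lower}, and they never vanish. To our knowledge, the literature contains no global well-posedness theorem for $\a\le1$, and no well-posedness theorem in the energy space.

Our aim is to obtain both for $1/2<\a\le1$. By a \emph{weak solution} on an interval $I$ we mean a distributional solution $u\in L^\infty_{loc}(I:H^1(\R))$. It is weakly continuous in $H^1$, so $u(t)$ is defined for every $t$. The main result is the following.

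\begin{theorem}\label{main}
Let $1/2<\a\le1$ and $\mu=\pm1$. There is a dense $G_\delta$ set $\mathcal G\subset H^1(\R)$ such that for every $u_0\in\mathcal G$ the following hold.
\begin{enumerate}
\item[(i)] The IVP \eqref{ivp} has a global solution $u\in C(\R:H^1(\R))$. It conserves the mass and the energy, and $u(t)\in\mathcal G$ for all $t\in\R$.
\item[(ii)] Every weak solution with datum $u_0$, on any interval containing $0$, coincides with $u$.
\item[(iii)] Let $u_0^k\to u_0$ in $H^1(\R)$, and let $u^k$ be any global weak solutions with data $u_0^k$ and $E(u^k(t))\le E(u_0^k)$ for all $t$. Then $u^k\to u$ in $L^\infty([-T,T]:H^1(\R))$ for every $T>0$.
\end{enumerate}
In particular, \eqref{ivp} defines a one-parameter group of homeomorphisms of $\mathcal G$.
\end{theorem}

The set $\mathcal G$ contains an explicit class of data. Fix
\begin{equation}\label{par}
\gamma=\a-\tfrac12,\qquad m=\tfrac12+\varepsilon,\quad 0<\varepsilon\le\frac{\gamma}{100},\qquad \phi(x)=\frac{\lambda}{\ji x\jd^{m}},\quad\lambda>0,
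\end{equation}
and let $\mathcal X$ be the set of $f\in H^1(\R)$ such that
\begin{equation*}
\tres f\tres=\|f\|_{1,2}+\sup_{R\ge1}R\,\|f-\phi\|_{L^2(|x|\ge R)}<\infty .
\end{equation*}

\begin{theorem}\label{thm2}
Let $1/2<\a\le1$, $\mu=\pm1$ and $u_0\in\mathcal X\cap H^2(\R)$. Then the IVP \eqref{ivp} has a global solution $u\in C(\R:H^1(\R))$ which conserves the mass and the energy and satisfies
\begin{equation}\label{bound}
\sup_{|t|\le T}\big(\|u(t)\|_{2,2}+\tres u(t)\tres\big)\le C(T,\|u_0\|_{2,2},\tres u_0\tres)\qquad\text{for all }T>0.
\end{equation}
It is the only weak solution with datum $u_0$. For each $T$, the map $u_0\mapsto u$ is Lipschitz from $L^2$ into $C([-T,T]:L^2)$ on sets of data where $\|u_0\|_{2,2}+\tres u_0\tres$ is bounded.
\end{theorem}

\begin{remark}
(a) On a compact set $u_0$ can be any $H^2$ function. It may be large, and it may vanish on intervals or to infinite order. By \eqref{bound} and interpolation, $|u(x,t)-\phi(x)|\lesssim\ji x\jd^{-3/4}$ for $|t|\le T$. Thus a lower bound like \eqref{lower} holds near infinity at all times, while the solution may have zeros elsewhere.

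(b) The tail is meant to dominate the radiation. Heuristically, waves of frequency $R$ and bounded energy reach the region $|x|\sim R$ with $L^2$ norm $O(R^{-1})$, whereas $\phi$ has norm $R^{-\varepsilon}$ there. Proposition \ref{tail} makes this precise for every weak solution with datum in $\mathcal X$.

(c) The problem raised by \cite{LPS1} is not settled in full. Our proofs do not cover $0<\a\le1/2$, non-real $\mu$, or the nonlinearity $\p_x(|u|^\a u)$. We do not claim that $\mathcal G=H^1(\R)$.
\end{remark}

The proof has three parts. First we show that the tail persists, and that $u$ can be far from $\phi$ only on a sparse set of unit intervals. This uses the interaction Morawetz identity of Planchon and Vega \cite{PV} and Colliander, Grillakis and Tzirakis \cite{CGT}, on an interval whose endpoints move at high speed.

Next we prove an $L^2$ and smoothing estimate for the linearized equation, with constants that depend only on the $H^1$ norm of the solution and on the tail of its datum. The smoothing effect (see \cite{KPV}) is obtained with a multiplier of order zero, as in Doi \cite{Doi}. Far from the origin we use the bilinear estimate of Ozawa and Tsutsumi \cite{OT} on frequency dependent time intervals, as Koch and Tzvetkov \cite{KT} did with Strichartz estimates.

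Finally, this estimate is applied to $\p_tu$, following Kato \cite{Ka2} and \cite{HO}, and to the difference of two solutions. Theorem \ref{main} then follows by a compactness argument, of the kind that goes back to Orlicz's theorem on generic uniqueness for ordinary differential equations \cite{Or}.

Section 2 collects the preliminary estimates, and both theorems are proved in Section 3.

\subsection{Notation}
We write $\ji x\jd=(1+x^2)^{1/2}$, $D^{1/2}=(-\p_x^2)^{1/4}$ and $\LL=\p_t-i\p_x^2$. The norms of $L^p(\R)$ and $H^s(\R)$ are $\|\cdot\|_p$ and $\|\cdot\|_{s,2}$, and $\ji f,g\jd=\int f\bar g$. In mixed norms the subscripts $T$, $t$, $I$ refer to the time intervals $[0,T]$, $[0,t]$, $I$.

Fix $0\le\psi\in C_c^\infty(-1,1)$ such that the functions $\psi_j=\psi(\cdot-j)$, $j\in\Z$, add up to $1$. Let $\tilde\psi_j$ be the translates of a nonnegative bump function, equal to $1$ on $[j-2,j+2]$ and supported in $[j-3,j+3]$.

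For $R\ge1$ let $A_R=\{R/8\le\ji x\jd\le8R\}$. For dyadic $R$, $1=\sum_R\chi_R$ is a standard smooth partition with $\chi_R$ supported in $\{R/2\le\ji x\jd\le2R\}$. The cutoff $\tilde\chi_R$ is smooth at scale $R$, supported in $A_R$, and equal to $1$ on $\{R/4\le\ji x\jd\le4R\}$. Throughout,
\begin{equation*}
s=\tfrac12+\tfrac\gamma2,\qquad r=\tfrac12-\tfrac\gamma4,\qquad\kappa_R=R^{\frac14-\frac\gamma3}.
\end{equation*}
By \eqref{par},
\begin{equation}\label{kappa}
\phi^{\a-1}\lesssim\kappa_R,\qquad\phi^{\a-2}\lesssim R^{1/2}\kappa_R\qquad\text{for }|x|\lesssim R .
\end{equation}

\section{Preliminary estimates}

We shall use the standard product rules
\begin{equation}\label{prod}
H^s\cdot H^{-1/2}\subset H^{-1/2},\qquad H^{s-1}\cdot H^{1/2}\subset H^{-1/2},\qquad H^r\cdot H^r\subset H^{1-s}.
\end{equation}
The letter $\Gamma$ denotes any form
\begin{equation*}
\Gamma(B,f,g)=\iint\mathfrak m(\xi,\xi')\,\hat B(\xi'-\xi)\hat f(\xi)\overline{\hat g(\xi')}\,d\xi\,d\xi',\qquad|\mathfrak m(\xi,\xi')|\lesssim|\xi-\xi'| .
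\end{equation*}
The last rule in \eqref{prod}, applied to the functions with Fourier transforms $|\hat f|$ and $|\hat g|$, gives
\begin{equation}\label{G1}
|\Gamma(B,f,g)|\lesssim\|B\|_{s,2}\|f\|_{r,2}\|g\|_{r,2}.
\end{equation}
For a time interval $I$ set
\begin{equation*}
\|f\|_I=\inf_{t\in I}\|f(t)\|_2+\|\LL f\|_{L^1_IL^2_x}.
\end{equation*}

\begin{lemma}\label{bil}
One has
\begin{gather}
\|f\|_{L^\infty_IL^2_x}+\|f\|_{L^4_IL^\infty_x}\lesssim\|f\|_I,\qquad
\|D^{1/2}(f\bar g)\|_{L^2_IL^2_x}\lesssim\|f\|_I\|g\|_I,\label{str}\\
\int_I|\Gamma(B,f,g)|\,dt\lesssim|I|^{1/2}\|D^{1/2}B\|_{L^\infty_IL^2_x}\|f\|_I\|g\|_I.\label{G2}
\end{gather}
\end{lemma}

\begin{proof}
By Duhamel's formula and Minkowski's inequality we may assume that $f,g$ are free waves with data $f_0,g_0$. The first bound is then the Strichartz estimate. If $|\mathfrak n(\xi,\xi')|\lesssim|\xi|^{1/2}$, Plancherel's theorem in $t$ gives
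\begin{equation*}
\iint\Big|\int\mathfrak n\,e^{-it(\xi^2+2\xi\xi')}\hat f_0(\xi+\xi')\overline{\hat g_0(\xi')}\,d\xi'\Big|^2dt\,d\xi\lesssim\|f_0\|_2^2\|g_0\|_2^2,
\end{equation*}
as in \cite{OT}. This is the second bound, and \eqref{G2} follows from it by the Cauchy--Schwarz inequality.
\end{proof}

Fix a real even $\varrho\in C_c^\infty(-1,1)$ with $\int\hat\varrho=2$, and let $\sigma$ be the Fourier multiplier with symbol $\sigma(\xi)=\int_0^\xi\hat\varrho$. The symbol is real and bounded, $\sigma'$ is a Schwartz function, and $\xi\sigma(\xi)=|\xi|+O(1)$. The kernel of $\sigma$ is a multiple of ${\rm p.v.}\,\varrho(x)/x$, so $\sigma f(x)$ depends only on $f$ in $[x-1,x+1]$.

Let $\mathsf s$ be $\sigma$ or the identity. Then
\begin{equation}\label{forms}
\ji B_xf,\mathsf sf\jd\quad\text{and, for real $B$,}\quad\re\ji Bf_x,\mathsf sf\jd\quad\text{are of the form }\Gamma(B,f,f).
\end{equation}
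Indeed, after symmetrization the second expression has a symbol proportional to $\xi\,\mathsf s(\xi')-\xi'\mathsf s(\xi)=O(|\xi-\xi'|)$.

\begin{lemma}\label{smooth}
Let $W\in L^\infty_TH^1$, $\NN=\LL W\in L^2_TL^2_x$ and $a_j(x)=\int_{-\infty}^x\psi_j^2$. Then $\frac d{dt}\|W\|_2^2=2\re\ji\NN,W\jd$, and uniformly in $j$
\begin{equation*}
\begin{split}
\frac d{dt}\re\ji a_j\sigma W,W\jd&=2\|D^{1/2}(\psi_jW)\|_2^2+2\re\ji a_j\NN,\sigma W\jd\\
&\quad+O\big(\|W\|_2^2+\|W\|_2\|\tilde\psi_j\NN\|_{-1,2}\big).
\end{split}
\end{equation*}
\end{lemma}

\begin{proof}
The commutators $[a_j,\sigma]$ and $[\psi_j,\sigma]$ have smooth kernels supported in $[j-2,j+2]^2$. With $Y=\sigma W$, the term $i\p_x^2$ contributes
\begin{equation*}
\im\int\psi_j^2(Y_x\overline W-Y\overline W_x)=2\im\ji\p_x(\psi_jY),\psi_jW\jd=2\|D^{1/2}(\psi_jW)\|_2^2+O(\|W\|_2^2).
\end{equation*}
The term $\NN$ contributes $2\re\ji a_j\NN,\sigma W\jd+\re\ji[a_j,\sigma]\NN,W\jd$.
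\end{proof}

The next lemma is the interaction Morawetz identity \cite{PV}, \cite{CGT} with a forcing term.

\begin{lemma}\label{mor}
Let $V\in L^\infty_TH^1$ and $\NN=\LL V\in L^2_TL^2_x$. Put $\rho=|V|^2$, $p=\im(\overline VV_x)$ and $\mathcal M=\int_{-\infty}^x\rho$. Then
\begin{equation*}
\int\rho_x^2=\frac d{dt}\int p\mathcal M-2\int\mathcal M\im(\overline\NN V_x)+\int\rho\im(\overline V\NN)-2\int p\int_{-\infty}^x\re(\overline V\NN).
\end{equation*}
\end{lemma}

\begin{proof}
After mollifying in $x$, use
\begin{gather*}
\rho_t+2p_x=2\re(\overline V\NN),\qquad \rho|V_x|^2-p^2=\tfrac14\rho_x^2,\\
p_t+\p_x\big(2|V_x|^2-\tfrac12\rho_{xx}\big)=2\im(\overline\NN V_x)+\p_x\im(\overline V\NN).\qedhere
\end{gather*}
\end{proof}

The singular potential is controlled by the following lemma.

\begin{lemma}\label{sing}
Let $f\in H^2(\R)$ satisfy $\|f\|_{1,2}\le K$ and $|f(x)|\le K\ji x\jd^{-1/2}$, and let $\mathcal A_j=1+\|f_{xx}\|_{L^2(j-2,j+2)}$. Then
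\begin{equation*}
\big\||f|^{\a-1}f_x\big\|_{L^2(j-1,j+1)}\le C(K)\,\ji j\jd^{-\gamma/4}\mathcal A_j^{(1-\gamma)/2}.
\end{equation*}
\end{lemma}

\begin{proof}
Since $\a\le1$, it suffices to treat $\re f$ and $\im f$ separately, so let $f$ be real. Recall that $f_x=0$ a.e.\ on $\{f=0\}$. For $h,k>0$ let
\begin{equation*}
\Psi(y)=\int_0^y\min\{k,|y'|^{2\a-2}\}\,\mathbf 1_{|y'|\le h}\,dy',\qquad\text{so that }|\Psi|\le h^{2\gamma}/(2\gamma).
\end{equation*}
Let $\theta\ge0$ be a bump function equal to $1$ on $[j-1,j+1]$ and supported in $[j-2,j+2]$. Then $\int\theta\Psi'(f)f_x^2=-\int\Psi(f)(\theta f_x)_x\lesssim h^{2\gamma}\mathcal A_j$. Letting $k\to\infty$ and adding the region $|f|>h$, we get
\begin{equation*}
\int_{j-1}^{j+1}|f|^{2\a-2}f_x^2\lesssim h^{2\gamma}\mathcal A_j+h^{2\gamma-1}.
\end{equation*}
The last term can be omitted if $h\ge\sup_{[j-1,j+1]}|f|$. The choices $h=\mathcal A_j^{-1}$ and $h=C\ji j\jd^{-1/2}$ give the bounds $\mathcal A_j^{1-2\gamma}$ and $\ji j\jd^{-\gamma}\mathcal A_j$. We take their geometric mean.
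\end{proof}

We end this section with the compactness property of weak solutions.

\begin{lemma}\label{comp}
Let $\mu=\pm1$, and let $u^k$ be weak solutions on a compact interval $I\ni0$, bounded in $L^\infty_IH^1$, such that $u^k(0)$ converges in $L^2$. Then a subsequence converges in $C(I:L^2)$ to a weak solution $u$. Along it, if $t_k\to t$, then
\begin{equation*}
E(u(t))\le\liminf E(u^k(t_k)),
\end{equation*}
and $u^k(t_k)\to u(t)$ in $H^1$ provided that $E(u^k(t_k))\to E(u(t))$.
\end{lemma}

\begin{proof}
Weak solutions conserve the mass, since $\int|u|^\a\p_x|u|^2=0$. The sequence $\p_tu^k$ is bounded in $L^\infty_IH^{-1}$. By the Arzel\`a--Ascoli theorem a subsequence converges locally uniformly to a weak solution $u$, and $u^k(t_k)\rightharpoonup u(t)$ in $H^1$ whenever $t_k\to t$. Conservation of mass makes this convergence strong in $L^2$, and hence in $L^\infty$. So the second term of $E$ converges, and the first one is weakly lower semicontinuous.
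\end{proof}

\section{Proof of the main results}

The symmetries $u(x,t)\mapsto u(-x,t)$ and $u(x,t)\mapsto\bar u(-x,-t)$ allow us to take $\mu=1$ and $t\ge0$. We treat \eqref{ivp} together with its regularizations,
\begin{equation}\label{reg}
\LL u=\beta(u)u_x,\qquad\beta(z)=(|z|^2+\eta^2)^{\a/2},\quad0\le\eta\le1 .
\end{equation}
Uniformly in $\eta$,
\begin{equation}\label{beta}
|\beta(z)-\beta(z')|\le\min\{|z-z'|^\a,\,|z'|^{\a-1}|z-z'|\},\qquad|\nabla^k\beta(z)|\lesssim|z|^{\a-k}\quad(k\ge1).
\end{equation}

Fix $T,K>0$. A weak solution of \eqref{reg} on $[0,T]$ is called \emph{admissible} if
\begin{equation*}
\|u\|_{L^\infty_TH^1}+\tres u(0)\tres\le K .
\end{equation*}
The implicit constants below depend on $\a,\varepsilon,\lambda,K$ and, in a locally bounded way, on $T\in(0,\infty)$. They do not depend on $\eta$. We write
\begin{equation*}
v=u-\phi,\qquad b=\beta(\phi),\qquad d=\beta(u)-b,\qquad\ell=\a(\phi^2+\eta^2)^{\a/2-1}\phi ,
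\end{equation*}
so that the differential of $\beta$ at $\phi$ is $w\mapsto\ell\re w$. Then
\begin{equation*}
|d|\le\phi^{\a-1}|v|,\qquad|b^{(k)}|\lesssim\ji x\jd^{-k},\qquad|\ell^{(k)}|\lesssim\phi^{\a-1}\ji x\jd^{-k},
\end{equation*}
and
\begin{equation}\label{veq}
\LL v=(b+d)v_x+f_0,\qquad f_0=i\phi''+\beta(u)\phi',\qquad\|f_0\|_{L^2(|x|\ge R)}\lesssim R^{-1}.
\end{equation}

\subsection{Persistence of the tail}
Let $\JJ=\JJ(u)$ be the set of $j\in\Z$ such that $|v|>\phi/2$ at some point of $[j-1,j+1]\times[0,T]$.

\begin{proposition}\label{tail}
If $u$ is admissible and $R\ge1$, then
\begin{gather}
\|v\|_{L^\infty_TL^2(|x|\ge R)}\lesssim R^{-1},\qquad\|v\|_{L^\infty_TL^\infty(|x|\ge R)}\lesssim R^{-1/2},\label{t1}\\
\|v\|_{L^6_TL^\infty(|x|\ge R)}\lesssim R^{-5/6},\qquad\#\{j\in\JJ:|j|\le R\}\lesssim R^{10\varepsilon}.\label{t2}
\end{gather}
\end{proposition}

\begin{proof}
By summing geometric series, it suffices to prove the bounds in the region $4R\le|x|\le6R$ for large $R$. We treat $x>0$; the other side is the same.

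Let $\theta$ rise from $0$ to $1$ on $[0,1]$, with $\theta'(y)=Cy^3(1-y)^3$ there, and be constant on each side. Then $|\theta''|\lesssim(\theta')^{1/2}$, and $\theta\lesssim\theta'$ where $\theta\le1/2$. For $c=R/T$ and $y\in[R,2R]$ define
\begin{equation*}
\chi(x,t)=\theta(x-y-ct)\,\theta(10R-y-ct-x).
\end{equation*}
This function is supported in $[R,9R]$, equals $1$ on $[3R+1,7R-1]$, and satisfies $\chi_t=-c|\chi_x|$. Put $h=|v|+|v_x|$ and $\Sigma=\{(x,t):\chi_x\ne0\}$. Averaging over $y$, we can choose $y$ so that
\begin{equation}\label{layer}
\|h\|_{L^2(\Sigma)}\lesssim R^{-1/2}.
\end{equation}

Let $V=\chi v$ and $d_1=d\,\mathbf 1_{\chi\ge1/2}$, so that $|d_1|\lesssim\kappa_R|V|$. By \eqref{veq},
\begin{gather*}
\LL V=\NN=(b+d_1)V_x+\chi_tv+F,\\
F=\chi f_0-2i\chi_xv_x-i\chi_{xx}v-\beta(u)\chi_xv+(d-d_1)V_x .
\end{gather*}
The properties of $\theta$ give $|F-\chi f_0|\lesssim|\chi_x|^{1/2}h$. With the notation of Lemma \ref{mor}, define
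\begin{equation*}
X(t)^2=\|V\|^2_{L^\infty_tL^2_x}+c\int_0^t\!\!\int\chi|\chi_x||v|^2,\qquad Y(t)=\|\rho_x\|_{L^2_tL^2_x}.
\end{equation*}
From \eqref{veq}, \eqref{layer} and the Cauchy--Schwarz inequality,
\begin{equation}\label{Fb}
\int_0^t\!\!\int|F||V|\lesssim\frac XR,\qquad\int_0^t\!\!\int|F||V_x|\lesssim\frac1R,\qquad\int_0^t\!\!\int|\chi_t|\chi|v||v_x|\lesssim X .
\end{equation}
Since $\|V_x\|_2\lesssim1$, we also have
\begin{equation}\label{GN}
\|p\|_1+\|V\|_\infty^2\lesssim\|V\|_2,\qquad\|V\|_\infty^3\lesssim\|V\|_2\|\rho_x\|_2 .
\end{equation}

Now
\begin{equation}\label{src}
2\re(\overline V\NN)=(b\rho)_x-b'\rho+d_1\rho_x-2c\chi|\chi_x||v|^2+2\re(\overline VF).
\end{equation}
Integrating in $x$ and $t$, and absorbing the term with $b'=O(1/R)$, we get
\begin{equation}\label{X}
X^2\lesssim R^{-2}+X/R+\kappa_RXY .
\end{equation}

Next we integrate the identity of Lemma \ref{mor} over $[0,t]$. The first term on the right is $O(X^3)$. In the second one,
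\begin{equation*}
\im(\overline\NN V_x)=\chi_t\chi\im(\bar vv_x)+\im(\overline FV_x),
\end{equation*}
so by \eqref{Fb} it is $O(X^3+X^2/R)$. The third term is
\begin{equation*}
\iint b\rho p+\iint d_1\rho p+\iint\rho\im(\overline VF)=\iint b\rho p+O(\kappa_RX^2Y+X^2/R),
\end{equation*}
by \eqref{Fb} and \eqref{GN}. By \eqref{src}, the fourth one is
\begin{equation*}
-\iint b\rho p+O\big(X(X^2+\kappa_RXY+X/R)\big).
\end{equation*}
The two integrals of $b\rho p$ cancel, and we obtain
\begin{equation}\label{Y}
Y\lesssim X^{3/2}+XR^{-1/2}+\kappa_RX^2 .
\end{equation}

As long as $X\le R^{-3/4}$, \eqref{Y} gives $\kappa_RXY\lesssim R^{-1/8}X^2$, and then \eqref{X} gives $X\lesssim R^{-1}$. The function $X$ is continuous and $X(0)\le K/R$. Hence, for large $R$,
\begin{equation*}
X(T)\lesssim R^{-1},\qquad Y(T)\lesssim R^{-3/2}.
\end{equation*}
Together with \eqref{GN}, this proves \eqref{t1} and the first bound in \eqref{t2}.

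Finally let $j\in\JJ\cap[4R,6R]$. The bounds on $v$ in $H^1$ and on $v_t$ in $H^{-1}$ imply $\|v(t)-v(t')\|_\infty\lesssim|t-t'|^{1/4}$. So there is $x_0\in[j-1,j+1]$ such that $|V(x_0,t)|\gtrsim R^{-m}$ on a time interval of length $\gtrsim R^{-4m}$. At each of these times $|V|\lesssim R^{-1}\ll R^{-m}$ somewhere in $[x_0,x_0+1]$, and therefore
\begin{equation*}
R^{-3m}\lesssim\int_{x_0}^{x_0+1}|V||\rho_x|\lesssim R^{-1}\|\rho_x\|_{L^2(j-1,j+2)}.
\end{equation*}
Thus each such $j$ contributes $\gtrsim R^{2-10m}=R^{-3-10\varepsilon}$ to $Y(T)^2\lesssim R^{-3}$. There are $O(R^{10\varepsilon})$ of them.
\end{proof}

\subsection{The linearized equation}
For $0<t\le T$ we use the norms
\begin{equation*}
Z_0=\|w\|_{L^\infty_tL^2_x},\qquad Z_1=\sup_j\|\psi_jw\|_{L^2_tH^{1/2}},\qquad\|G\|_*=\sum_j\|\psi_jG\|_{L^2_tH^{-1/2}}.
\end{equation*}

\begin{proposition}\label{lin}
Let $u,\tilde u$ be admissible solutions of \eqref{reg}, let $\tilde v=\tilde u-\phi$, and set
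\begin{equation*}
U=\phi^{\a-1}\min\{1,(|v|+|\tilde v|)/\phi\}\,|\tilde v_x| .
\end{equation*}
Suppose that $w\in L^\infty_TH^1$, $\LL w\in L^2_TL^2_x$ and
\begin{equation}\label{weq}
\LL w=\beta(u)w_x+\ell\,\tilde v_x\re w+H+G,\qquad|H|\lesssim(1+U)|w| .
\end{equation}
Then, for all $0<t\le T$,
\begin{equation*}
Z_0+Z_1\lesssim\|w(0)\|_2+\|G\|_* .
\end{equation*}
\end{proposition}

\begin{proof}
Put $Z=Z_0+Z_1+\|G\|_*$, which we may assume finite.

\emph{Step 1: the coefficients.} Let $\Theta'=b/2$, $W=e^{-i\Theta}w$ and $q=e^{-i\Theta}\tilde v$. Multiplication by $e^{-i\Theta}$ changes the three norms by bounded factors. By \eqref{kappa} and \eqref{t1}, $\ell\tilde v$ is bounded. Hence \eqref{weq} becomes
\begin{equation}\label{Weq}
\LL W=\NN=dW_x+\tfrac12(\ell\tilde v)_xW+\tfrac12\ell e^{-i\Theta}q_x\overline W+H_1+G_1,
\end{equation}
with $|H_1|\lesssim(1+U)|W|$ and $G_1=e^{-i\Theta}G$. We split
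\begin{equation*}
d=d^\flat+\sum_{j\in\JJ}\psi_jd,\qquad\JJ=\JJ(u).
\end{equation*}
On the support of $d^\flat$ we have $|v|\le\phi/2$, so that $|d_x|\lesssim\phi^{\a-1}(|v_x|+|\phi'|)$ there. From \eqref{kappa} and Proposition \ref{tail} we get, uniformly in time,
\begin{gather}
\|B\|_{L^2(A_R)}\lesssim\kappa_R/R,\quad\|B_x\|_{L^2(A_R)}\lesssim\kappa_R\qquad\text{for }B=d^\flat,\ \ell\tilde v,\label{c1}\\
\|U\|_{L^1(A_R)}\lesssim\kappa_RR^{-1/2},\qquad\|U\|_{L^2(A_R)}\lesssim\kappa_R .\label{c2}
\end{gather}
With $\tilde d=\beta(\tilde u)-b$, we also get
\begin{equation}\label{c3}
\|d\|_{L^6_TL^\infty(A_R)}+\|\tilde d\|_{L^6_TL^\infty(A_R)}\lesssim\kappa_RR^{-5/6}\le R^{-7/12}.
\end{equation}

By \eqref{beta} and \eqref{t1}, the $L^2$ norm of $(\psi_jd)(\cdot+y)-\psi_jd$ is $O(\min\{|y|^\a,\ji j\jd^{-\a}\})$. Since $\a-s=\gamma/2$, the characterization of $H^s$ by differences and \eqref{t2} give
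\begin{equation}\label{c4}
\|\psi_jd\|_{s,2}\lesssim\ji j\jd^{-\gamma/2},\qquad\sum_{j\in\JJ,\ \ji j\jd\gtrsim R}\ji j\jd^{-\gamma/2}\lesssim R^{-\gamma/3}.
\end{equation}
Interpolation in \eqref{c1} and \eqref{c2} shows that $\|\psi_j\ell\tilde v\|_{s,2}+\|\psi_jU\|_{4/3}\lesssim1$. Also $\ell q_x=e^{-i\Theta}(\ell\tilde v)_x+O(1)$. So \eqref{prod} and the embeddings $H^{1/2}\subset L^4$, $L^1\subset H^{-1}$ yield
\begin{equation}\label{c5}
\sup_j\|\tilde\psi_j\NN\|_{L^2_tH^{-1}}\lesssim Z .
\end{equation}

\emph{Step 2: short time intervals.} Fix a dyadic $R\ge1$. We use Littlewood--Paley pieces $f_N=P_Nf$ for dyadic $N\ge R$, where $P_R$ collects all the low frequencies and has symbol supported in $|\xi|\le2R$. For $N>R$ the symbol of $P_N$ is supported in $N/2\le|\xi|\le2N$. Let
\begin{equation*}
\nu_N=N/R,\qquad\tau_N=R^{-1/2}\nu_N^{-3/2}.
\end{equation*}
Let $\mathcal P_N$ be a partition of $[0,t]$ into intervals of length $\tau_N$ and at most one shorter interval, and set
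\begin{equation*}
[f]_N^2=\tau_N\sum_{I\in\mathcal P_N}\|f\|_I^2 .
\end{equation*}
We claim that if $f$ is $\tilde\chi_RW$ or $\sigma(\tilde\chi_RW)$, and $Q=\tilde\chi_Rq$, then for $R\le M\le N$
\begin{gather}
[f_M]_N\lesssim\nu_M^{-1/2}Z,\qquad\|f\|_{L^2_tL^\infty_x}\lesssim R^{1/8}Z,\label{s1}\\
\|Q_M\|_I\lesssim M^{-1}\qquad\text{for }I\in\mathcal P_N.\label{s2}
\end{gather}

We begin with \eqref{s2}. By \eqref{t1} and the $H^1$ bound, $\|Q_M\|_2\lesssim M^{-1}$. By \eqref{veq}, $\LL q=\tilde d\,q_x+O(|q|)+O(\ji x\jd^{-m-1})$, so that $\|\LL Q\|_2\lesssim\|\tilde d\|_{L^\infty(A_R)}+R^{-1}$. Then \eqref{c3} gives
\begin{equation*}
\|\LL Q\|_{L^1_IL^2_x}\lesssim\tau_N^{5/6}R^{-7/12}+\tau_NR^{-1}\lesssim N^{-1}.
\end{equation*}

For \eqref{s1}, let first $f=\tilde\chi_RW$. The quantity $\mathcal K=\sup_RR^{-1/8}\|\tilde\chi_RW\|_{L^2_tL^\infty_x}$ is finite, since $W\in L^\infty_TH^1$. The set $A_R$ meets $O(R)$ unit intervals, so $\|f\|_{L^2_tH^{1/2}}\lesssim R^{1/2}Z$. Hence
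\begin{equation}\label{s3}
\|f_M\|_{L^2_tL^2_x}\lesssim\nu_M^{-1/2}Z .
\end{equation}
This bounds the part of $[f_M]_N$ which comes from the infima in $\|f_M\|_I$, except for the shorter interval. That one contributes at most $\tau_N^{1/2}Z\le\nu_M^{-1/2}Z$, up to a constant.

For the other part write $\LL f=\p_xF_1+F_2+F_3$, where
\begin{equation*}
F_1=(\tilde\chi_Rd^\flat-2i\tilde\chi_R')W,\qquad F_3=\tilde\chi_R\Big(\sum_{j\in\JJ}\psi_jd\,W_x+G_1\Big).
\end{equation*}
By \eqref{c1} and \eqref{c2}, the remainder satisfies $|F_2|\lesssim(1+h)|W|$, with $h$ supported in $A_R$ and $\|h\|_{L^\infty_tL^2_x}\lesssim\kappa_R$. For any $F$, the Cauchy--Schwarz inequality gives
\begin{equation*}
\Big(\tau_N\sum_{I\in\mathcal P_N}\|P_MF\|^2_{L^1_IL^2_x}\Big)^{1/2}\le\tau_M\|P_MF\|_{L^2_tL^2_x}.
\end{equation*}
For $F_1$ we use \eqref{c3}. For $F_2$ we use Bernstein's inequality from $L^{8/5}$ to $L^2$ and $\|W\|_8\le\|W\|_2^{1/4}\|W\|_\infty^{3/4}$ on $A_R$. For $F_3$ we use \eqref{prod} and \eqref{c4}. The results are
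\begin{align*}
\tau_M\|P_M\p_xF_1\|_{L^2_tL^2_x}&\lesssim\tau_MMR^{-7/12}Z\le\nu_M^{-1/2}Z,\\
\tau_M\|P_MF_2\|_{L^2_tL^2_x}&\lesssim\tau_M\big(Z+M^{1/8}\kappa_RZ^{1/4}(R^{1/8}\mathcal K)^{3/4}\big)\le\nu_M^{-1/2}(Z+Z^{1/4}\mathcal K^{3/4}),\\
\tau_M\|P_MF_3\|_{L^2_tL^2_x}&\lesssim\tau_MM^{1/2}Z\le\nu_M^{-1/2}Z .
\end{align*}
Thus $[f_M]_N\lesssim\nu_M^{-1/2}(Z+Z^{1/4}\mathcal K^{3/4})$. By \eqref{str} and H\"older's inequality on each $I\in\mathcal P_N$,
\begin{equation*}
\|f\|_{L^2_tL^\infty_x}\lesssim\sum_N\tau_N^{-1/4}[f_N]_N\lesssim R^{1/8}\sum_N\nu_N^{-1/8}(Z+Z^{1/4}\mathcal K^{3/4}).
\end{equation*}
Taking the supremum in $R$ we find $\mathcal K\lesssim Z$, and \eqref{s1} follows. The operator $\sigma$ is bounded on $L^2$ and commutes with $\LL$ and $P_M$. So \eqref{s3} and the bound for $[f_M]_N$ hold for $\sigma f$ as well, and the last display then gives its $L^2_tL^\infty_x$ bound.

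\emph{Step 3: the terms far from the origin.} Let $(a,\mathsf s)$ be $(1,{\rm Id})$ or $(a_j,\sigma)$, as in Lemma \ref{smooth}. We shall prove that, for every dyadic $R_0\ge8$,
\begin{equation}\label{key}
\Big|\int_0^t\re\ji a\NN,\mathsf sW\jd\Big|\lesssim R_0^{-\gamma/3}Z^2+\|G\|_*Z+C(R_0)\|W\|^2_{L^2_tL^2_x}.
\end{equation}
The term $G_1$ and all the terms of size $O(|W|)$ are bounded by the right side. In the remaining ones we insert $1=\sum\chi_R$.

Let $R\ge R_0$. In the piece containing $\chi_R$ we may replace $W$ by $f=\tilde\chi_RW$ and $\mathsf sW$ by $g=\mathsf sf$, because $\mathsf s$ acts within distance $1$. There are four kinds of terms.

(a) The terms $\psi_kd\,W_x$, $k\in\JJ$. By \eqref{forms}, \eqref{G1} and \eqref{c4}, their total contribution for $R\ge R_0$ is $O(R_0^{-\gamma/3}Z^2)$.

(b) The term $U|W|$. By \eqref{c2} and \eqref{s1} it contributes
\begin{equation*}
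O(\kappa_RR^{-1/2}R^{1/4}Z^2)=O(R^{-\gamma/3}Z^2).
\end{equation*}

(c) The terms $d^\flat W_x$ and $(\ell\tilde v)_xW$. Up to errors $O(\mathbf 1_{A_R}|W|)$, they give by \eqref{forms} expressions $\int_0^t\Gamma(B,f,f)$, with $B=a\chi_Rd^\flat$ or $B=a\chi_R\ell\tilde v$. By \eqref{c1}, $\|D^{1/2}B_{N_1}\|_2\lesssim\kappa_RN_1^{-1/2}$. Decompose the three factors, and let $N$ be the largest of $N_1,N_2,N_3$. Applying \eqref{G2} on each $I\in\mathcal P_N$, and then \eqref{s1}, we obtain
\begin{equation*}
\begin{split}
\int_0^t|\Gamma(B_{N_1},f_{N_2},f_{N_3})|&\lesssim\kappa_RN_1^{-1/2}\tau_N^{-1/2}[f_{N_2}]_N[f_{N_3}]_N\\
&\lesssim R^{-\gamma/3}\nu_N^{3/4}(\nu_{N_1}\nu_{N_2}\nu_{N_3})^{-1/2}Z^2 .
\end{split}
\end{equation*}
The left side vanishes unless the two largest frequencies are comparable. Hence the sum is $O(R^{-\gamma/3}Z^2)$.

(d) The term with $\overline W$. It gives $\frac12\kappa_R\iint\omega\,Q_x\bar f\bar g$, where $\omega=\kappa_R^{-1}a\chi_R\ell e^{-i\Theta}$ is bounded in $C^2$. Consider
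\begin{equation*}
\mathcal T=\int_0^t\!\!\int\omega\,\p_xQ_{N_1}\overline{f_{N_2}}\,\overline{g_{N_3}} .
\end{equation*}
By symmetry let $N_2\ge N_3$, and put $N=\max\{N_1,N_2\}$.

If $N_2\le N_1/16$, only frequencies $\gtrsim N_1$ of $\omega$ contribute, and that part of $\omega$ is $O(N_1^{-2})$. Since $\|\p_xQ_{N_1}\|_\infty\lesssim N_1^{1/2}$, \eqref{s3} gives $|\mathcal T|\lesssim N_1^{-3/2}(\nu_{N_2}\nu_{N_3})^{-1/2}Z^2$. These terms add up to $O(R^{-3/2}Z^2)$.

If $N_2>N_1/16$, we claim that the part of $\mathcal T$ over $I\in\mathcal P_N$ is
\begin{equation}\label{T}
O\big(\tau_N^{1/2}N^{-1/2}\|f_{N_2}\|_I\|g_{N_3}\|_I\big).
\end{equation}
When $N_2\ge8N_1$, the product $\p_xQ_{N_1}\overline{f_{N_2}}$ has frequency $\sim N$. By \eqref{str} and \eqref{s2} its $L^2_IL^2_x$ norm is $O(N^{-1/2}\|f_{N_2}\|_I)$, which gives \eqref{T}. Otherwise $N_1\sim N$, and we apply to the three pieces the identity
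\begin{equation*}
\int\omega\,Q_x\bar f\bar g=\int\omega\big(\p_x(Q\bar f)\,\bar g+\p_x(Q\bar g)\,\bar f\big)+\int\omega'Q\bar f\bar g .
\end{equation*}
By \eqref{str} and \eqref{s2}, $\|\p_x(Q_{N_1}\overline{f_{N_2}})\|_{L^2_IL^2_x}\lesssim N^{1/2}N^{-1}\|f_{N_2}\|_I$, and the same holds with $g_{N_3}$. Also $\|Q_{N_1}\|_\infty\lesssim N^{-1/2}$. So \eqref{T} holds again. Summing over $I$ and using \eqref{s1},
\begin{equation*}
|\mathcal T|\lesssim\tau_N^{-1/2}N^{-1/2}(\nu_N\nu_{N_3})^{-1/2}Z^2=R^{-1/4}\nu_N^{-1/4}\nu_{N_3}^{-1/2}Z^2 .
\end{equation*}
For each $N$ there are $O(1+\log\nu_N)$ values of $N_1$, and the sum converges. So (d) contributes $O(\kappa_RR^{-1/4}Z^2)=O(R^{-\gamma/3}Z^2)$.

Adding (b), (c) and (d) over $R\ge R_0$ gives $O(R_0^{-\gamma/3}Z^2)$.

\emph{Step 4: conclusion.} The function $\chi^0=\sum_{R<R_0}\chi_R$ is supported in $|x|\le R_0$. The coefficient $a\chi^0d$ is bounded in $H^s$ by \eqref{c4}, and the other coefficients in \eqref{Weq}, multiplied by $\chi^0$, are bounded in $L^2$. These bounds depend on $R_0$. By \eqref{forms}, \eqref{G1} and $H^r\subset L^4$, the region $R<R_0$ contributes at most
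\begin{equation*}
C(R_0)\sum_{|k|\le R_0+4}\|\psi_kW\|^2_{L^2_tH^r}\le R_0^{-\gamma/3}Z^2+C'(R_0)\|W\|^2_{L^2_tL^2_x},
\end{equation*}
since $r<1/2$. This proves \eqref{key}.

We now use the first identity of Lemma \ref{smooth} to bound $Z_0$, and then the second one, with \eqref{c5}, to bound $Z_1$. We obtain
\begin{equation*}
Z_0^2+Z_1^2\lesssim\|w(0)\|_2^2+R_0^{-\gamma/3}Z^2+\big(\|G\|_*+\|w\|_{L^2_tL^2_x}\big)Z+C(R_0)\|w\|^2_{L^2_tL^2_x}.
\end{equation*}
For $R_0$ large this gives $Z_0^2+Z_1^2\lesssim\|w(0)\|_2^2+\|G\|_*^2+\int_0^t\|w\|_2^2$. Gronwall's inequality finishes the proof.
\end{proof}

\subsection{Proof of Theorem \ref{thm2}}
By Sobolev's embedding $L^{4/(4-\gamma)}\subset H^{-1/2}$ and $H^{\gamma/4}\subset L^{4/(2-\gamma)}$. Hence H\"older's inequality and Lemma \ref{sing} give the following. If $f$ is as in that lemma and $|G|\lesssim|f|^{\a-1}|f_x||w|$, then
\begin{equation}\label{Gest}
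\|\psi_jG\|_{-1/2,2}\lesssim\ji j\jd^{-\gamma/4}\mathcal A_j^{(1-\gamma)/2}\|\tilde\psi_jw\|_{\gamma/4,2}.
\end{equation}
By \eqref{t1}, admissible solutions satisfy the pointwise hypothesis of the lemma. By \eqref{t2},
\begin{equation}\label{sum}
\sum_{j\in\JJ}\ji j\jd^{-\gamma/4}\lesssim1 .
\end{equation}

\emph{Existence.} Mollifying $u_0-\phi$, we get $u_0^\eta\in H^3$ which converge to $u_0$ in $H^2$ as $\eta\downarrow0$, with $\tres u_0^\eta\tres$ bounded. For $\eta>0$ the function $\beta$ is smooth and real. The classical energy method (see \cite{Ka1}) gives a solution $u\in C([0,T^*):H^3)$ of \eqref{reg} with datum $u_0^\eta$, and $T^*<\infty$ only if $\|u(t)\|_{2,2}$ is unbounded. This solution conserves the mass and
\begin{equation*}
E_\eta(u)=\int|u_x|^2-\int g_\eta(|u|^2)\im(\bar uu_x),\qquad g_\eta(\rho)=\frac1\rho\int_0^\rho(y+\eta^2)^{\a/2}dy .
\end{equation*}
Since $g_\eta(|u|^2)\le1+|u|^\a$ and $\|u\|_\infty^2\le\|u\|_2\|u_x\|_2$, its $H^1$ norm is bounded uniformly in $t$ and $\eta$. So $u$ is admissible on $[0,T]$ for every $T<T^*$, with a fixed $K$.

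The function $w=u_t$ belongs to $C([0,T]:H^1)$ and satisfies
\begin{equation*}
\LL w=\beta(u)w_x+(\nabla\beta(u)\cdot w)\,u_x .
\end{equation*}
Let $G$ be the last term multiplied by $\mathbf 1_{|v|>\phi/2}$. Where $|v|\le\phi/2$, \eqref{beta} gives
\begin{equation*}
\big|(\nabla\beta(u)\cdot w)u_x-\ell v_x\re w\big|\lesssim\big(\phi^{\a-2}|v||v_x|+\phi^{\a-1}|\phi'|\big)|w|,
\end{equation*}
and $\phi^{\a-1}\phi'$ is bounded. Where $|v|>\phi/2$ we have $\ell|v_x|\lesssim U$. So \eqref{weq} holds with $\tilde u=u$. Moreover $|G|\lesssim|u|^{\a-1}|u_x||w|$, and $\psi_jG=0$ for $j\notin\JJ$.

Put $\mathcal B_j=1+\|\tilde\psi_jw\|_{1/2,2}$. Since $\|w\|_{-1,2}\lesssim1$, interpolation gives $\|\tilde\psi_jw\|_{y,2}\lesssim\mathcal B_j^{2(1+y)/3}$ for $0\le y\le1/2$. In particular, by \eqref{reg}, $\mathcal A_j\lesssim\mathcal B_j^{2/3}$. Then \eqref{Gest} reads
\begin{equation*}
\|\psi_jG\|_{-1/2,2}\lesssim\ji j\jd^{-\gamma/4}\mathcal B_j^{1-\gamma/6}.
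\end{equation*}
By \eqref{sum} and Proposition \ref{lin},
\begin{equation*}
Z_0+Z_1\lesssim\|u_t(0)\|_2+(1+Z_1)^{1-\gamma/6}.
\end{equation*}
The right side is sublinear in $Z_1$, which is finite. This bounds $\|u_t\|_{L^\infty_TL^2_x}$, and hence $\|u\|_{L^\infty_TH^2}$, in terms of $T$, $K$ and $\|u_0\|_{2,2}$. It follows first that $T^*=\infty$, and then that \eqref{bound} holds uniformly in $\eta$.

By the Arzel\`a--Ascoli theorem and \eqref{t1}, a sequence of these solutions with $\eta\to0$ converges in $C([0,T]:L^2)$ for every $T$, and so in $C([0,T]:H^1)$. The limit solves \eqref{ivp}, satisfies \eqref{bound}, and conserves the mass and the energy.

\emph{Uniqueness and Lipschitz dependence.} Let $\eta=0$. Let $\tilde u$ be a solution just constructed, and let $u$ be any weak solution on $[0,T]$ with $u(0)\in\mathcal X$. Both are admissible for some $K$. The difference $w=u-\tilde u$ satisfies
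\begin{equation*}
\LL w=\beta(u)w_x+(\beta(u)-\beta(\tilde u))\,\tilde u_x .
\end{equation*}
Let $G$ be the last term restricted to the set where $\max\{|v|,|\tilde v|\}>\phi/2$. Outside that set,
\begin{equation*}
\beta(u)-\beta(\tilde u)=\ell\re w+O\big(\phi^{\a-2}(|v|+|\tilde v|)|w|\big),
\end{equation*}
and \eqref{weq} holds as before. By \eqref{beta}, $|G|\le|\tilde u|^{\a-1}|\tilde u_x||w|$. This bound involves only the $H^2$ solution. Also $\psi_jG=0$ unless $j\in\JJ(u)\cup\JJ(\tilde u)$. So \eqref{Gest} with $f=\tilde u$, \eqref{bound}, \eqref{sum} and interpolation give
\begin{equation*}
\|G\|_*\lesssim\|w\|_{L^2_tL^2_x}^{1-\gamma/2}Z_1^{\gamma/2}.
\end{equation*}
By Proposition \ref{lin} and Young's inequality, $Z_0+Z_1\lesssim\|w(0)\|_2+\|w\|_{L^2_tL^2_x}$ for all $t\le T$. Gronwall's inequality yields
\begin{equation*}
\|u-\tilde u\|_{L^\infty_TL^2_x}\lesssim\|u(0)-\tilde u(0)\|_2 ,
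\end{equation*}
which proves both assertions.\qed

\subsection{Proof of Theorem \ref{main}}
The set $\mathcal X\cap H^2$ contains $\phi+C_c^\infty(\R)$, so it is dense in $H^1$. By Theorem \ref{thm2} and Lemma \ref{comp}, every $u_0\in H^1$ has a global weak solution with $E(u(t))\le E(u_0)$, as was already shown in \cite{HO}. In particular, every weak solution on a compact interval extends to a global one.

For $n\ge1$ let $\mathcal F_n$ be the set of $u_0\in H^1$ which are the datum of a weak solution $u$ on $[-n,n]$, with $\|u\|_{L^\infty H^1}\le n$, having one of the following properties:
\begin{enumerate}
\item[(A)] $E(u(t))\le E(u_0)-1/n$ for some $t\in[-n,n]$;
\item[(B)] there is a weak solution $\tilde u$ on $[-n,n]$, with $\|\tilde u\|_{L^\infty H^1}\le n$, such that $\tilde u(t_0)=u(t_0)$ for some $t_0\in[-n,n]$ and $\|u-\tilde u\|_{L^\infty L^2}\ge1/n$.
\end{enumerate}
Each $\mathcal F_n$ is closed in $H^1$. Indeed, let $u_0^k\in\mathcal F_n$ converge to $u_0$. Along a subsequence the same property holds for all $k$, the times involved converge, and Lemma \ref{comp} applies to $u^k$. Property (A) passes to the limit by lower semicontinuity. In case (B), $\tilde u^k(t_0^k)=u^k(t_0^k)$ converges in $L^2$. The proof of Lemma \ref{comp} then applies to $\tilde u^k$ as well, and (B) passes to the limit.

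Theorem \ref{thm2} can be applied at any initial time $t_0$, by \eqref{bound}. So $\mathcal F_n$ does not meet $\mathcal X\cap H^2$, and
\begin{equation*}
\mathcal G=H^1(\R)\setminus\bigcup_{n\ge1}\mathcal F_n
\end{equation*}
is a dense $G_\delta$ set containing $\mathcal X\cap H^2$.

Let $u_0\in\mathcal G$, and let $u$ be a global weak solution with $E(u(t))\le E(u_0)$. Since (A) fails for every $n$, the energy is conserved. Since (B) fails for every $n$, any weak solution which agrees with $u$ at one time agrees with it on its whole interval. This proves (ii). Conversely, a datum whose solution has these two properties belongs to no $\mathcal F_n$. The two properties are invariant under time translation, so $u(t)\in\mathcal G$ for all $t$. Lemma \ref{comp} with $u^k=u$ shows that $u\in C(\R:H^1)$, and (i) is proved.

Finally, let $u^k$ be as in (iii). The mass and the energy inequality bound this sequence in $L^\infty(\R:H^1)$. By Lemma \ref{comp} and (ii), it converges to $u$ in $C([-T,T]:L^2)$. If $t_k\to t$, then
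\begin{equation*}
E(u(t))\le\liminf E(u^k(t_k))\le\limsup E(u^k(t_k))\le E(u_0)=E(u(t)).
\end{equation*}
So $u^k(t_k)\to u(t)$ in $H^1$. As $u$ is continuous in $H^1$, the convergence is uniform on $[-T,T]$.\qed

\end{document}
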